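# Reversibility and Composition of Deterministic Pebble Transducers at Polynomial Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reversible transducers compose cheaply, but the known ways of making a deterministic two-way transducer reversible need exponentially many states. We show that $O(n^5)$ states suffice. More generally, a deterministic transducer with $n$ states and $k$ pebbles has a reversible equivalent with $k$ pebbles and $O((k+1)^6n^5)$ states. The bound of Dartois, Gastin, Germerie Guizouarn and Krishna for this problem is $2^{O((kn)^2)}$. As a consequence, we remove the reversibility assumption from their composition theorem. For fixed numbers of pebbles, any two deterministic pebble transducers compose into a reversible one with polynomially many states. This is new even without pebbles.

## 1 Introduction

Deterministic two-way transducers compute the regular string functions [9]. With a stack of pebbles they compute the polyregular functions [2]. Both classes are closed under composition [3, 8], so a complicated function can be specified as a pipeline of simple ones. It is then natural to ask how large a single machine for the pipeline must be.

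The difficulty is that the second machine may move left on the output of the first, whose run must then be rewound. The classical solution uses a technique of Hopcroft and Ullman [12] and is doubly exponential. Dartois, Fournier, Jecker and Lhote [4] observed that a product construction suffices when the first machine is *reversible*, meaning that each configuration has at most one successor and at most one predecessor. Dartois, Gastin, Germerie Guizouarn and Krishna [6] extended this approach to pebble transducers.

In both papers, the exponential cost reappears when a machine has to be made reversible. The conversion in [4] is quadratic for deterministic one-way transducers, but takes $2^{O(n^2)}$ states for two-way ones. A later construction for deterministic machines, designed for infinite words, takes $2^{O(n\log n)}$ states [5]. With $k$ pebbles, the bound in [6] is $2^{O((kn)^2)}$. To our knowledge, no subexponential bound was known for making deterministic two-way transducers reversible or for composing them. We give polynomial bounds for both.

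**Our contributions.**

1. **Reversible simulation of two-way transducers.** A deterministic two-way transducer with $n$ states has a reversible equivalent with $O(n^5)$ states (Theorem 3.1).

   Linear bounds are known for automata without output [13, 14]. They rely on walking around the tree of configurations [15, 17], which visits many configurations outside the run and so does not give the right output. We keep this walk and add a way to recognise the run.

2. **Reversible simulation of pebble transducers.** A deterministic $k$-pebble transducer with $n$ states has a reversible $k$-pebble equivalent with $O((k+1)^6n^5)$ states (Theorem 4.1).

   This makes the uniformization theorem of [6] polynomial for deterministic machines. We do not improve its bound for nondeterministic ones. There, no polynomial bound independent of the alphabet is possible: by a recent preprint [16], even recognising the domain with a deterministic two-way automaton can require $2^{\Omega(n)}$ states.

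3. **Composition without a reversibility assumption.** Let $\mathcal T,\mathcal T'$ be deterministic, with state sets $Q,Q'$ and with $n,m$ pebbles. As in [6], let $\mathcal T$ output at most one letter per transition. For fixed $n,m$, we compose them into a deterministic transducer with $O(|Q|^{m+5}|Q'|)$ states, or a reversible one with $O(|Q|^{m+5}|Q'|^5)$ states (Theorem 5.2). Both use $(n+1)(m+1)-1$ pebbles, which is optimal [8].

   The bound $O(|Q|^{m+2}|Q'|)$ of [6] requires $\mathcal T$ to be reversible. For a deterministic $\mathcal T$, the results of [6] give a bound exponential in $|Q|$. When $\mathcal T$ is reversible our exponent is $m+1$, which cannot be lowered for machines that output one letter at a time (Proposition 5.3).

Several ingredients come from earlier work. Moving tokens in step along a contour is the idea of the tree-outline construction of [4], and Claim 3.5 is a discrete form of the mountain climbing theorem [11]. Our basins follow the elder rule of persistent homology [7]. Computing an answer and then undoing the computation goes back to Bennett [1]. Replacing pebbles by a list of all their placements is used in [6, 8, 10]. The new step is a search that identifies the dead branch at a branching point of the run and ends in a configuration that determines this point.

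## 2 Two-Way and Pebble Transducers

All constants in $O(\cdot)$ are independent of the alphabets. We write $[\![\mathcal T]\!]$ for the partial function computed by $\mathcal T$. A state is *productive* if some transition from it has nonempty output. A transducer has *short outputs* if each transition outputs at most one letter.

**Two-way transducers.** We use the model of [4]. The input is ${\vdash}u{\dashv}$, and the head stands on a *cut*, that is, between two letters or at either end. A *forward* state reads the letter on its right and a *backward* state reads the letter on its left. A transition outputs a word. It leaves the head on the right of the letter just read if the new state is forward, and on its left otherwise.

An accepting run goes from the forward state $q_I$ on the leftmost cut to the forward state $q_F$ on the rightmost cut. These two cuts carry no other configuration, and these two states occur nowhere else. The machine is *deterministic* if each letter induces a partial function on states, and *reversible* if these functions are also injective. An *automaton* is a transducer without outputs.

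Suppose each letter is replaced by a fixed nonempty block of letters. A deterministic automaton on the expanded word gives one on the original word with the same states, whose transitions are whole passages through a block. We call this *contraction*. It preserves reversibility, since a passage can be traced back uniquely to where it entered the block. Auxiliary steps made inside a letter can be contracted in the same way.

**Pebble transducers.** We use the model with equality tests of [6]. A $k$-pebble transducer reads the circular word $\#u$, with positions $0,\dots,|u|$. A configuration consists of a state, a stack $(h_1,\dots,h_\ell)$ of $\ell\le k$ positions, and a head position $h$. A transition specifies a source state, a letter, a test, an operation, a target state and an output word.

- A test is a conjunction of possibly negated atoms $h=p_i$ and $p_i=p_j$. An atom mentioning an absent pebble is false, so tests can check the height of the stack.
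- The operation is $\mathsf{nop}$, $\mathsf{drop}_i$ or $\mathsf{lift}_i$. The operation $\mathsf{drop}_i$ requires $\ell=i-1$ and pushes $h$. The operation $\mathsf{lift}_i$ requires $\ell=i$ and $h=h_i$, and pops the stack.
- After the operation, the head moves by the *polarity* $-1$, $0$ or $+1$ of the target state.

An accepting run goes from $q_I$ to $q_F$, with empty stack and head on $\#$ at both ends. These two states have polarity $0$, and no transition enters $q_I$ or leaves $q_F$. The machine is *deterministic* if at most one transition is enabled in each configuration. It is *reversible* if, in addition, each configuration has at most one predecessor.

The tests $p_i=p_j$ can be removed at the cost of a factor $2^{k^2}$, preserving reversibility [6, Section 3]. A two-way transducer can be regarded as a $0$-pebble transducer with the same states, preserving determinism and reversibility [6, Appendix A].

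We use the simple case of the composition theorem of [6].

**Proposition 2.1** ([6, Section 4.2]). *Let $\mathcal R$ be a reversible $k$-pebble transducer with short outputs and $S$ states. Let $\mathcal U$ be a deterministic $0$-pebble transducer with $S'$ states. Then $[\![\mathcal U]\!]\circ[\![\mathcal R]\!]$ is computed by a deterministic $k$-pebble transducer with $O(SS')$ states, which is reversible if $\mathcal U$ is.*

**Remark 2.2.** In that product construction, output is produced only in a state $(q,q')$ where $\mathcal R$ supplies a letter or the endmarker from $q$, and $\mathcal U$ reads it from $q'$. The output is that of $\mathcal U$. So the product has short outputs if $\mathcal U$ does. If $\mathcal R,\mathcal U$ have $P,P'$ productive states, the product has $O((P+1)(P'+1))$.

## 3 Making two-way transducers reversible

This section proves the following theorem.

**Theorem 3.1.** *Given a deterministic two-way transducer $\mathcal T$ with $n$ states, one can construct an equivalent reversible two-way transducer $\mathcal R$ with $O(n^5)$ states. Each nonempty output of a transition of $\mathcal R$ is the output of a transition of $\mathcal T$, and $\mathcal R$ has no more productive states than $\mathcal T$.*

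The accepting run of $\mathcal T$ is a path in a tree. At a branching point of this path, two branches contain the ends of the run and the third is dead. A machine that knows the dead branch can pass the point reversibly. The difficulty is to return to the point after finding the dead branch, since nothing marks it.

We design a deterministic search whose last configuration is reached from no other branching point. A walk around the computation tree of this search then leads to the answer and back.

### 3.1 The run as a path in a tree

The *configuration graph* of a deterministic two-way automaton on an input is defined as follows. Each configuration is an edge across its cut, called a *wire*. The wire is named by its state and directed towards the letter about to be read. Each wire has its own tail vertex, in the letter it leaves. Its head is the tail of its successor, or a fresh leaf if it has no successor.

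The part of the graph inside a letter depends only on that letter, and each vertex has at most one outgoing wire. Hence:

$(\ast)$ If a configuration $c$ has no successor, its component is a tree. The wires of this tree are exactly the configurations whose run ends in $c$.

Take the configuration graph of $\mathcal T$. Let $s$ be the tail of the initial wire and $t$ the head of the final wire. These are leaves placed outside the endmarkers.

We refine this graph by adding cuts. A *tile* consists of the vertices between two consecutive cuts, with their named wires. A vertex is *plain* if it has one wire on each side. It is a *fork* if it has two wires on one side and one on the other. A tile is *basic* if all its vertices are plain, except possibly one leaf or one fork.

Replace each letter by a block of basic tiles. A vertex with $i$ left wires and $j$ right wires becomes a tree: successive forks join the left wires into one, and further forks split this wire into $j$. The middle wire starts at a leaf if $i=0$ and ends at a leaf if $j=0$. We do the left halves of all these trees before the right halves. Every cut then has at most $n$ wires, so $n$ names suffice.

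Give $s$ and $t$ a tile each, included in the blocks of $\vdash$ and $\dashv$. Finally, pad the blocks with tiles of plain vertices so that no two tiles containing a leaf or fork are adjacent.

Call the resulting undirected graph $G$. Number its tiles $1,\dots,L$, with cut $p$ between tiles $p$ and $p+1$. Cuts $0$ and $L$ have no wire, and cut $L-1$ has one.

We have only replaced vertices by trees. By $(\ast)$, $\mathcal T$ accepts if and only if $s$ and $t$ are connected in $G$. In that case their component is a tree, and we call the path from $s$ to $t$ the *main path*. It crosses the original cuts exactly along the configurations of the accepting run, in order and in the direction of their wires.

Until the final contraction, our automata read the word of tiles.

### 3.2 Contours and basins

A *dart* is an edge with a direction. Given a cyclic order of the edges at each vertex, the *contour* sends a dart arriving at a vertex to the dart leaving it along the next edge. The contour is a permutation, and the darts of a tree component form a single cycle. In $G$, we number the wires of each fork by $\mathbb Z_3$, depending only on the tile, and use this order.

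Let $K$ be the undirected graph in which each dart of $G$ is *linked* to its contour successor. It is a disjoint union of cycles. A link belongs to the tile of the vertex where it is made. Each cut has at most $2n$ darts, and each dart has exactly one link in each of the two adjacent tiles.

A link either *crosses* its tile or is a *turn*, whose two ends, called *legs*, lie on the same cut. A plain vertex gives no turn, and a leaf or fork gives exactly one. So **each tile has at most one turn**. It is a *cap* if its legs are on the left cut of the tile, and a *cup* otherwise.

At a fork $v$, let $\mathrm{in}_j$ and $\mathrm{out}_j$ be the darts arriving and leaving along wire $j$. The link from $\mathrm{in}_{j+1}$ to $\mathrm{out}_{j+2}$ has an end on the side of $v$ that has two wires. Choose such an end, depending only on the tile, and call it the *corner* $c_j(v)$. The three corners are distinct darts on one cut.

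If $v$ lies in a tree, *branch $j$* is the part of the tree reached through wire $j$. The corners divide the contour cycle into three stretches, and the stretch from $c_{j+1}(v)$ to $c_{j+2}(v)$ contains all darts of branch $j$. If $v$ is on the main path, the branch containing neither $s$ nor $t$ is called *dead*.

**Lemma 3.2.** *Let $v$ be a fork on the main path, with dead branch $j$.*

1. *Deleting the turns at $s$ and $t$ from the contour cycle leaves two paths. One contains $c_{j+1}(v)$ and $c_{j+2}(v)$, and the other contains $c_j(v)$.*
2. *Let $B_0,B_1,B_2$ be pairwise disjoint paths in $K$, and let $v'$ be a fork. If $B_i$ contains both $c_i(v)$ and $c_i(v')$ for each $i$, then $v'=v$.*

*Proof.* The two deleted turns lie in the stretches of the two branches other than $j$, one in each. This gives (1).

For (2), suppose $v'\neq v$. The fork $v'$ is in the same tree as $v$, say in branch $i$, and it is not adjacent to $v$. Its corners therefore lie strictly inside the stretch from $c_{i+1}(v)$ to $c_{i+2}(v)$. The path $B_i$ contains $c_i(v)$, which is outside this stretch, and avoids both ends of the stretch. So it cannot contain $c_i(v')$, a contradiction. ∎

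Fix a cut $p$ and keep only the links in tiles $1,\dots,p$. Each dart on cut $p$ is then an end of a path with both ends on that cut. We call such a path an *arc*.

Let $l$ be the leftmost tile in which an arc has a link. This link has no end on cut $l-1$, as the arc would otherwise continue into tile $l-1$. It is therefore the cup of tile $l$, which we call the *apex* of the arc. Distinct arcs have their apexes in distinct tiles.

Deleting the apex splits the arc into two paths. The one ending in the dart $x$ is the *basin* $B(x)$. Basins of distinct darts on the same cut are disjoint. No basin contains the turn at $s$, which is in tile $1$ and is thus the apex of its arc. No basin contains the turn at $t$, which is in tile $L$.

A cap in tile $p+1$ is *open* if its legs belong to different arcs, and *closed* otherwise. For an open cap, the *short arc* is the one whose apex is further right. The *exit* of the cap is the end of the short arc that is not a leg.

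For a dart $x$ on cut $p$, define a dart $\mathrm{next}(x)$ on cut $p+1$ as follows.

- If the link of $x$ in tile $p+1$ crosses the tile, $\mathrm{next}(x)$ is its other end.
- If $x$ is a leg of an open cap with exit $z$, then $\mathrm{next}(x)=\mathrm{next}(z)$.

For a leg of a closed cap, $\mathrm{next}$ is undefined. In the picture, $w$ is on the short arc, and $x,w,z$ have the same image.

```
  ...------------------------- x --+
                                   | cap
        +--------------------- w --+
   apex |
        +--------------------- z ------- next(z)
                             cut p
```

**Lemma 3.3.** *If $\mathrm{next}(x)$ is defined, then $B(x)\subseteq B(\mathrm{next}(x))$.*

*Proof.* An arc whose ends are not legs of a cap is extended by two crossing links and keeps its apex. An open cap joins two arcs into one, whose apex is that of the longer arc. The basin at the far end of the longer arc is simply extended. The other basin of the longer arc and the whole short arc become part of $B(\mathrm{next}(z))$, where $z$ is the exit. ∎

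### 3.3 Computing the exit of a cap

The exit depends on tiles arbitrarily far to the left. We can find it and return because the two legs of the cap serve as a marker.

**Lemma 3.4.** *There is a deterministic two-way automaton with $O(n^3)$ states that behaves as follows when started on cut $p$ with the names of the legs of a cap in tile $p+1$. If the cap is open, it returns to cut $p$ with the name of the exit. If the cap is closed, it rejects.*

*Proof.* Consider the triples $(y,r,r')$ of darts on a common cut with $r\ne r'$. Each tile adjacent to the cut joins such a triple to at most one other triple, by the following rules.

- If no component is a leg of the tile's turn, move all three across the tile.
- If $r$ and $r'$ are the two legs, there is no edge. We say that the tile *stops* the triple.
- Otherwise, replace the first of $y,r,r'$ that is a leg by the other leg.

In the last case, at most one of $r,r'$ is a leg. The new triple therefore falls under the same case, and the rule changes it back. So the rules define an undirected graph of degree at most two. An automaton can walk along this graph by storing three names and a direction.

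For $l<p$, call a *strand* a path of $K$ from cut $l$ to cut $p$ that uses only tiles $l+1,\dots,p$. A strand is a component of the restriction of $K$ to these tiles, and it meets the two boundary cuts only at its ends.

**Claim 3.5.** *Let $Y,R,R'$ be strands with $R\ne R'$. The walk entering tiles $l+1,\dots,p$ at the triple of their right ends reaches the triple of their left ends without being stopped, and conversely.*

*Proof of the claim.* The set of triples in $Y\times R\times R'$ lying on a common cut is closed under the edges of these tiles. None of its triples is stopped there, because the two legs of a turn lie on the same strand. In this finite graph, the triple of left ends and the triple of right ends have degree one, and all other triples have degree two. The two are therefore the ends of one path. ◁

Let $x,w$ be the legs of the given cap. An *attempt on $(x,w)$* starts from $(x,x,w)$, which the cap stops, and walks left from there until it is stopped again.

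Let $l$ be the tile of the apex of the short arc, or of the common arc if the cap is closed. We have $l<p$ because of the padding. Let $X$ and $W$ be the paths that follow the arcs from $x$ and $w$ to their first dart on cut $l$. If the cap is open with exit $z$, let $Z=B(z)$. These paths are distinct strands, and the cap joins the right ends of $X$ and $W$.

By Claim 3.5, the attempt travels back and forth between cuts $p$ and $l$. Its triple of strands changes only at the cup in tile $l$ and at the cap. There are three cases.

- *The cap is open and $x$ is on the short arc.* The cup joins $X$ and $Z$. We get
$$XXW\xrightarrow{\text{cup}}ZXW,$$
and the cap stops this triple. The attempt ends on cut $p$ with first component $z$.
- *The cap is open and $w$ is on the short arc.* The cup joins $W$ and $Z$. We get
$$XXW\xrightarrow{\text{cup}}XXZ\xrightarrow{\text{cap}}WXZ\xrightarrow{\text{cup}}ZXZ\xrightarrow{\text{cap}}ZWZ,$$
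and the cup stops this triple.
- *The cap is closed.* The cup joins $X$ and $W$, and stops $XXW$.

In every traversal the last two strands are distinct, as Claim 3.5 requires.

If the attempt is stopped by a cap, the automaton returns the first component. If it is stopped by a cup, the automaton walks back along the same path until it is stopped again, which happens at the starting triple. It then makes an attempt on $(w,x)$, and rejects if that one is also stopped by a cup. ∎

### 3.4 Finding the dead branch

**Lemma 3.6.** *There is a deterministic two-way automaton $\mathcal D$ with $O(n^5)$ states, with the following data determined locally by the tiles. Each fork has a start configuration on an adjacent cut, and some configurations without successor carry an answer in $\mathbb Z_3$. Start configurations carry no answer. If $\mathcal T$ accepts and $v$ is a fork on the main path, then:*

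1. *the run from the start configuration of $v$ ends with an answer, which is the dead branch of $v$;*
2. *the run from the start configuration of any other fork does not end in that same configuration.*

*Proof.* The automaton moves right holding three distinct darts $(z_0,z_1,z_2)$ of the current cut, which we call tokens. The start configuration of $v$ holds $(c_0(v),c_1(v),c_2(v))$.

If no token is a leg of a cap in the next tile, the tokens cross that tile. Otherwise $\mathcal D$ picks a token that is a leg. It stores the index of this token, which leg it is, and the names of the other two tokens. It then runs the automaton of Lemma 3.4. This takes $O(n^2\cdot n^3)$ states.

If the call rejects, $\mathcal D$ halts without an answer. Otherwise it is back on the same cut and knows $\mathrm{next}(z_i)$ for each $i$.

- If the three images are distinct, it continues with them.
- If exactly two coincide, it halts, and its answer is the index of the third token.
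- If all three coincide, it halts without an answer.

A configuration carrying an answer determines the cut and the three distinct tokens held before the call. By Lemma 3.3, a run started at any fork $v'$ maintains the invariant
$$c_i(v')\in B(z_i)\qquad(i\in\mathbb Z_3).$$

Now let $v$ be on the main path. Its tokens stay on the contour cycle of the tree of $s$ and $t$. This cycle has a link in tile $L$, so it has no closed cap in an earlier tile. Cut $L-1$ has only two darts, so three distinct tokens cannot reach it. Hence at some step two tokens have the same image.

By Lemma 3.3, the corresponding corners lie in one basin, which is a path avoiding the turns at $s$ and $t$. By Lemma 3.2(1), they are $c_{j+1}(v)$ and $c_{j+2}(v)$, where $j$ is the dead branch, and this basin does not contain $c_j(v)$. The answer is therefore $j$, which proves (1).

Suppose the run from $v'$ ends in the same configuration. Then the three disjoint basins $B(z_i)$ contain the respective corners of both $v$ and $v'$. Lemma 3.2(2) gives $v'=v$, which proves (2). ∎

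### 3.5 The reversible transducer

*Proof of Theorem 3.1.* Let $H$ be the configuration graph of $\mathcal D$ on the word of tiles. We omit cuts $0$ and $L$, treating moves onto them as undefined.

For each fork $v$ of $G$, the wire of its start configuration has one endpoint in the tile of $v$. Attach a new leaf $\hat v$ to this endpoint, inside that tile. Label the head of each configuration carrying an answer by that answer. Choose cyclic orders at the vertices of $H$, depending only on the tile.

By $(\ast)$ and Lemma 3.6, if $v$ is on the main path, the component of $\hat v$ is a tree. It contains exactly one labelled leaf, whose label is the dead branch of $v$. It contains no leaf $\hat v'$ with $v'\ne v$.

A configuration of $\mathcal R$ is either a dart of $G$ in one of the modes *check*, *return* and *main*, or a dart of $H$ together with a value $\beta\in\mathbb Z_3$. Each step takes place at the vertex where the dart arrives.

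1. The machine starts by leaving $s$ in check mode. In check and return modes it follows the contour of $G$, except at $s$ and $t$. Arriving at $t$ in check mode, it leaves $t$ in return mode. Arriving at $s$ in return mode, it leaves $s$ in main mode. Arriving at $t$ in main mode, it accepts. All other arrivals at $s$ or $t$ block.
2. In main mode it crosses plain vertices and blocks at all other leaves. Arriving at a fork $v$ along wire $\beta$, it switches to the dart leaving $\hat v$, with value $\beta$.
3. In $H$ it follows the contour. At a leaf labelled $j$, it replaces $\beta$ by $-\beta-j$. The only exception is that, arriving at a leaf $\hat v$ with value $\beta$, it switches to main mode and leaves $v$ along wire $\beta$.

Each step depends on one tile only. The step function is injective on every tile: contours are permutations, $\beta\mapsto-\beta-j$ is a bijection, and each change of mode produces a configuration that no other rule produces.

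Contract the steps inside tiles, and then contract the blocks. This gives a reversible two-way automaton on the original alphabet. A dart on a wire is described by a name and a direction, so there are $O(n)+O(n^5)$ states.

If $\mathcal T$ does not accept, then $t$ is not in the component of $s$. The machine never leaves check mode and does not accept.

If $\mathcal T$ accepts, the machine goes once around the tree and then leaves $s$ in main mode. Suppose it arrives along the main path at a fork $v$, by wire $\beta$, and let $j\ne\beta$ be the dead branch. It goes once around the component of $\hat v$, passing the labelled leaf exactly once. It then leaves $v$ along wire $-\beta-j$, which is the element of $\mathbb Z_3$ other than $\beta$ and $j$. This is the next wire of the main path. By induction, main mode follows exactly the main path, and the machine accepts.

It remains to define the outputs. For a state $q\notin\{q_I,q_F\}$ of $\mathcal T$, consider the main-mode state given by the wire $q$ in its own direction. Its transition on a letter $a$ receives the output of $\mathcal T$ on $(q,a)$. The initial transition of $\mathcal R$ receives the output of the initial transition of $\mathcal T$. All other outputs are empty. The main path crosses the original cuts along the run of $\mathcal T$, so the two machines produce the same word. ∎

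## 4 Making pebble transducers reversible

**Theorem 4.1.** *Given a deterministic $k$-pebble transducer $\mathcal T$ with $n$ states, one can construct an equivalent reversible $k$-pebble transducer with $O((k+1)^6n^5)$ states, of which $O((k+1)n)$ are productive. It has short outputs if $\mathcal T$ does.*

A *place* of depth $\ell$ on a word $v$ is a tuple $(h_1,\dots,h_\ell,h)$ of positions of $\#v$, representing a stack and a head. Its *type* records $\ell$, the letter at $h$, and which components are equal. Whether a transition is enabled depends only on the state and the type. Conversely, each type can be checked by a letter and a test.

Let $\mathrm{List}_k(v)$ be the word of types of all places of depth at most $k$. The places are listed lexicographically, each before its extensions.

*Proof of Theorem 4.1.* By Lemma 4.2 below, $[\![\mathcal T]\!]=[\![\mathcal U]\!]\circ\mathrm{List}_k$ for a deterministic two-way transducer $\mathcal U$ with $O((k+1)n)$ states, at most $n$ of them productive. Theorem 3.1 makes $\mathcal U$ reversible with $O((k+1)^5n^5)$ states, still at most $n$ of them productive.

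By Corollary 4.4, $\mathrm{List}_k$ is computed by a reversible $k$-pebble transducer with short outputs and $O(k+1)$ states. Proposition 2.1 and Remark 2.2 finish the proof. ∎

**Lemma 4.2.** *For a deterministic $k$-pebble transducer $\mathcal T$ with $n$ states, there is a deterministic two-way transducer $\mathcal U$ with $O((k+1)n)$ states such that $[\![\mathcal T]\!]=[\![\mathcal U]\!]\circ\mathrm{List}_k$. It has at most $n$ productive states, and its nonempty outputs are those of transitions of $\mathcal T$.*

*Proof.* The machine $\mathcal U$ stores the state of $\mathcal T$ and reads the letter representing the current place, initially the first letter. This type determines the enabled transition, whose output $\mathcal U$ emits. It then finds the next place by scanning. From depth $\ell$, the operations are simulated as follows.

- For a drop, scan right to the first letter of depth $\ell+1$ whose last two components are equal.
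- For a lift, scan left to the first letter of depth $\ell-1$.

Let $\ell$ now be the depth after the operation. Among the places with a given stack, the first is the one whose type has the letter $\#$. The head moves are simulated as follows.

- To move right, scan right to the first letter of depth at most $\ell$, or to $\dashv$. If this is a letter of depth $\ell$, stop. Otherwise scan back to the first type of depth $\ell$ with letter $\#$.
- To move left from a letter other than $\#$, scan left to the first letter of depth $\ell$.
- To move left from $\#$, scan right to the first letter of depth less than $\ell$, or to $\dashv$. Then scan back to the first letter of depth $\ell$.

A scan stores the target state, a depth, and one of boundedly many phases. After the scans, $\mathcal U$ steps left and turns around, so that it reads the new letter in a forward copy of the target state. Only these $n$ copies are productive. In state $q_F$ on the type of depth $0$ with letter $\#$, it sweeps right and accepts. ∎

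We construct the list in a more general form, which is also needed for composition. The idea of representing an output position by the configuration that produces it is taken from [6, 8].

**Lemma 4.3.** *Let $\mathcal R$ be a reversible $n$-pebble transducer with short outputs that computes $u\mapsto\#f(u)$. Suppose it has $S$ states, $P$ of them productive. Then $\mathrm{List}_m\circ f$ is computed by a reversible transducer with short outputs, $(n+1)(m+1)-1$ pebbles, and*
$$O\Big(S\sum_{\ell=0}^m\big((n+1)P\big)^\ell\Big)$$
*states.*

*Proof.* We run $\mathcal R$ recursively, starting a fresh copy at each output letter, down to depth $m$.

A *context* of depth $\ell\le m$ is a sequence $c=((x_1,y_1),\dots,(x_\ell,y_\ell))$, where each $x_i$ is a productive state and $0\le y_i\le n$. It describes $\ell$ suspended runs. The $i$-th is in state $x_i$, and keeps on the stack its $y_i$ pebbles followed by one pebble for its head. Put $d(c)=\sum_i(y_i+1)$.

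For each context $c$, take a copy of $\mathcal R$ with states $(c,q)$. Shift its pebble indices by $d(c)$, and guard its transitions by the test that the stack height lies between $d(c)$ and $d(c)+n$. At most $m(n+1)+n$ pebbles are needed. The initial and final states are those of the empty context.

An accepting run of $\mathcal R$ repeats no configuration. So two positions of $\#f(u)$ are equal exactly when the configurations producing them are equal. The context and equality tests decide this for the suspended runs and the current one. Thus, when the copy for $c$ is about to output a letter, it can determine the type $\theta$ of the corresponding place on $f(u)$. We split transitions by the type of the current place on $u$ for this purpose.

Transitions with empty output are kept. At depth $m$, a transition with output is also kept, but outputs $\theta$ instead.

At smaller depths, let a transition with output be enabled in $(c,x)$, at stack height $d(c)+y$. Put $c'=c\cdot(x,y)$ and $e=d(c')$. We replace the transition by the following call. The new states $A_{c'},B_{c'}$ have polarity $+1$, and the new state $(c,x)^\bullet$ has polarity $0$.

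1. Output $\theta$, perform $\mathsf{drop}_e$ and enter $A_{c'}$.
2. In $A_{c'}$, loop on letters other than $\#$ under the test $h\ne p_e$. On $\#$, enter $(c',q_I)$.
3. From $(c',q_F)$, on $\#$ and at stack height $e$, enter $B_{c'}$.
4. In $B_{c'}$, loop on letters other than $\#$ under the test $h\neq p_e$. When $h=p_e$, perform $\mathsf{lift}_e$ and enter $(c,x)^\bullet$.
5. From $(c,x)^\bullet$, execute the original transition with its output erased.

Only step 1 produces output. A completed call restores the stack and the head. By induction on the remaining depth, the machine therefore lists the places in the required order when $u\in\mathrm{dom}(f)$. Otherwise it does not accept, since the outermost copy does not.

Determinism follows from that of $\mathcal R$ and from the exclusive guards in steps 2 and 4. It remains to check that predecessors are unique.

- The state $A_{c'}$ is entered by the drop if pebble $e$ is at the previous head position, and by the loop otherwise. The source state of the drop is determined by $c'$.
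- The state $(c',q_I)$ is entered only from $A_{c'}$.
- The state $B_{c'}$ is entered from $(c',q_F)$ if the previous letter is $\#$, and by the loop otherwise.
- In $(c,x)^\bullet$, the stack height determines $y$, and hence the source state of the lift.
- The transitions entering any other state $(c,q)$ come from those entering $q$ in $\mathcal R$, each copied from a single source state. Reversibility of $\mathcal R$ applies.

Each context contributes $O(S)$ states, which gives the bound. ∎

**Corollary 4.4.** *$\mathrm{List}_k$ is computed by a reversible $k$-pebble transducer with short outputs and $O(k+1)$ states.*

*Proof.* The function $u\mapsto\#u$ has a reversible $0$-pebble transducer with states $q_I,V,N,q_F$, where $V$ has polarity $0$ and $N$ has polarity $+1$. From $q_I$ it enters $V$ on $\#$. From $V$ it outputs the current letter and enters $N$. From $N$ it enters $q_F$ on $\#$ and $V$ on any other letter. Apply Lemma 4.3 with $n=0$, $P=1$ and $m=k$. ∎

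## 5 Composition of deterministic transducers

### 5.1 Without pebbles

**Corollary 5.1.** *Let $\mathcal T,\mathcal T'$ be deterministic two-way transducers with $n,n'$ states. Then $[\![\mathcal T']\!]\circ[\![\mathcal T]\!]$ is computed by a deterministic two-way transducer with $O(n^5n')$ states, and by a reversible one with $O((nn')^5)$ states.*

*Proof.* A reversible two-way transducer with $n_1$ states followed by a deterministic one with $n_2$ states can be simulated deterministically with $n_1n_2$ states. The result is reversible if both machines are [4, Theorem 1 and the remark preceding it]. Apply Theorem 3.1 to $\mathcal T$, or to both machines. ∎

### 5.2 With pebbles

**Theorem 5.2.** *Let $\mathcal T$ be a deterministic $n$-pebble transducer with short outputs and state set $Q$. Let $\mathcal T'$ be a deterministic $m$-pebble transducer with state set $Q'$. Put $r=(n+1)(m+1)-1$. For a factor $C=(n+2)^{O(m+1)}$, the function $[\![\mathcal T']\!]\circ[\![\mathcal T]\!]$ is computed by*

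1. *a deterministic $r$-pebble transducer with at most $C\,|Q|^{m+5}|Q'|$ states;*
2. *a reversible $r$-pebble transducer with at most $C\,|Q|^{m+5}|Q'|^5$ states.*

*If $\mathcal T$ is reversible, the exponent $m+5$ can be replaced by $m+1$ in both bounds.*

If $\mathcal T$ has outputs of length up to $\lambda\ge1$, it can first be given short outputs with at most $\lambda|Q|$ states, by emitting each word through states of polarity $0$.

*Proof.* Let $f=[\![\mathcal T]\!]$. Apply Theorem 4.1 and add a new initial state that outputs $\#$. This gives a reversible transducer for $u\mapsto\#f(u)$ with short outputs and
$$S=O((n+1)^6|Q|^5),\qquad P=O((n+1)|Q|).$$
By Lemma 4.3, $\mathrm{List}_m\circ f$ has a reversible $r$-pebble transducer with short outputs and $(n+2)^{O(m+1)}|Q|^{m+5}$ states. If $\mathcal T$ is already reversible, we skip Theorem 4.1. Then $S,P=O(|Q|)$ and the exponent is $m+1$.

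By Lemma 4.2, $[\![\mathcal T']\!]=[\![\mathcal U]\!]\circ\mathrm{List}_m$, where $\mathcal U$ is a deterministic two-way transducer with $O((m+1)|Q'|)$ states. Proposition 2.1 gives (1). Applying Theorem 3.1 to $\mathcal U$ first gives (2). The powers of $m+1$ are absorbed in $C$. ∎

The constructed machines have short outputs if $\mathcal T'$ does. For such machines, the dependence of the exponent on $m$ is unavoidable.

**Proposition 5.3.** *For all $n,m\ge0$ and $a,b\ge1$, there are reversible transducers with short outputs, $\mathcal T$ with $n$ pebbles and $O(a+n)$ states and $\mathcal T'$ with $m$ pebbles and $O(b+m)$ states, with the following property. Every deterministic transducer with short outputs and $r=(n+1)(m+1)-1$ pebbles that computes $[\![\mathcal T']\!]\circ[\![\mathcal T]\!]$ has at least $a^{m+1}b$ states.*

*Proof.* Take the transducer for $\mathrm{List}_n$ from Corollary 4.4 and erase its outputs. Insert a chain of states of polarity $0$ that emits $a$ copies of a fixed letter at each place of depth $n$. This gives $\mathcal T$, whose output on $u$ has length $a(|u|+1)^{n+1}$. Define $\mathcal T'$ in the same way from $m$ and $b$.

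The composition has output length at least $a^{m+1}b\,(|u|+1)^{r+1}$. A deterministic $r$-pebble transducer with $S$ states has $S\sum_{j=1}^{r+1}(|u|+1)^j$ configurations on $u$, and an accepting run repeats none of them. With short outputs, this number bounds the output length. Letting $|u|$ tend to infinity gives $S\ge a^{m+1}b$. ∎

For fixed $n,m$ and short outputs, the deterministic bound of Theorem 5.2 is therefore tight when $\mathcal T$ is reversible, and within a factor $O(|Q|^4)$ of optimal in general. We do not know whether the exponent $5$ in Theorem 3.1 can be lowered.
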